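\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\bo}{\mathrm{bo}}
\newcommand{\tmfu}{\underline{\tmf}}
\newcommand{\bou}{\underline{\bo}}
\newcommand{\mmod}{/\!\!/}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\numberwithin{equation}{section}

\title{The $v_2$-torsion in the algebraic $\tmf$ resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $v_2$-torsion of positive Adams filtration in the $E_1$-term of the algebraic $\tmf$ resolution. It is non-zero, which disproves a conjecture of Behrens, Bhattacharya, and Culver.
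\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Computations with the $\bo$ resolution rest on a structural fact due to Mahowald \cite{Mah}: the $v_1$-torsion in the Adams $E_2$-term of $\bo\wedge\overline{\bo}^{\wedge n}$ lies in filtration zero. The resolution therefore separates into a periodic part and an Eilenberg--MacLane part \cite{boASS}. Culver \cite{Cul} proved the corresponding statement for the $v_2$-torsion of $BP\langle2\rangle\wedge BP\langle2\rangle$, and a separation of the same kind underlies the analysis of the $\tmf$ resolution of a type $2$ complex in \cite{tmfZ}.

We work at the prime $2$ and write $\tmfu=H_*\tmf=(A\mmod A(2))_*$. The $n$-line of the $E_1$-term of the algebraic $\tmf$ resolution of the sphere is the Adams $E_2$-term of $\tmf\wedge\overline{\tmf}^{\wedge n}$, namely $\Ext_{A(2)_*}(\FF,\overline{\tmfu}^{\otimes n})$. Building on \cite{BHHM}, \cite{BOSS}, and \cite{BBT}, Behrens, Bhattacharya, and Culver \cite{BBC} computed its localizations at $v_2^8$ and at $g$. They proposed that $v_2$-localization loses nothing in positive filtration.

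\begin{conj}[{\cite[Conj.~1.2]{BBC}}]\label{conj}
For $s>0$ the map
$$\Ext^{s,t}_{A(2)_*}(\FF,\overline{\tmfu}^{\otimes n})\to v_2^{-1}\Ext^{s,t}_{A(2)_*}(\FF,\overline{\tmfu}^{\otimes n})$$
is injective.
\end{conj}

In this paper we compute the kernel of this map for all $n\ge1$ and $s>0$. In particular, we obtain the following.

\begin{thm}\label{thm:false}
Conjecture~\ref{conj} fails for every $n\ge1$ and every $s\ge1$. For example, the Adams $E_2$-term of $\tmf\wedge\tmf$ has a non-zero $v_2$-torsion class in bidegree $(t-s,s)=(452,1)$, and that of $\tmf\wedge\overline{\tmf}^{\wedge4}$ has one in bidegree $(100,1)$.
\end{thm}

To state the full result, recall from \cite{BHHM} the splitting of $A(2)_*$-comodules
$$\tmfu=\bigoplus_{j\ge0}B_j,\qquad B_j\cong\Sigma^{8j}\bou_j,$$
where $\bou_j$ is the $j$th $\bo$-Brown-Gitler comodule and $B_j$ is the part of weight $8j$. Thus $\overline{\tmfu}^{\otimes n}$ is the sum, over $j_1,\dots,j_n>0$, of the comodules
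\begin{equation}\label{eq:X}
X=B_{j_1}\otimes\cdots\otimes B_{j_n},\qquad j:=j_1+\cdots+j_n.
\end{equation}
An \emph{expansion} $\epsilon$ of $X$ is a way of writing each $j_i$ in base $2$ using the digits $0$, $1$, and $2$. Let $u(\epsilon)$ be the total number of $1$'s used, and $r(\epsilon)$ the total number of $2$'s. We write $\Sigma^{k,s}$ for the shift by $k$ in stem and $s$ in filtration.

\begin{thm}\label{thm:main}
There are bigraded $\Ext_{A(2)_*}(\FF,\FF)$-modules $\Theta_u$, $u\ge0$, such that for every $X$ there is an isomorphism of modules in filtrations $s>0$
$$\ker\big(\Ext_{A(2)_*}(\FF,X)\to v_2^{-1}\Ext_{A(2)_*}(\FF,X)\big)\cong\bigoplus_\epsilon\Sigma^{16j-8u(\epsilon),\,r(\epsilon)}\Theta_{u(\epsilon)}.$$
For $u\ge1$ we have $\Theta_{u+2}\cong2\Sigma^{16,1}\Theta_u$. The highest filtrations in which $\Theta_0$, $\Theta_1$, and $\Theta_2$ are non-zero are $-3$, $-4$, and $-4$, respectively.
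\end{thm}

So the torsion is obtained from the $g$-local decomposition of \cite{BBC} by substituting three fixed modules for $g^{-1}\FF$, $g^{-1}\bou_1$, and $g^{-1}\bou_1^{\otimes2}$. These modules are described in Section~\ref{sec:theta}. We give a basis of $\Theta_1$, and present the other two as cokernels without tabulating them completely. The theorem gives the exact range in which the conjecture holds.

\begin{cor}\label{cor:range}
Put $\sigma(\epsilon)=r(\epsilon)-3$ if $u(\epsilon)=0$, and $\sigma(\epsilon)=r(\epsilon)+\lceil u(\epsilon)/2\rceil-5$ otherwise. Let $\sigma(X)$ be the maximum over all expansions.
\begin{enumerate}
\item There is no $v_2$-torsion in $\Ext^s_{A(2)_*}(\FF,X)$ for $s>\max(0,\sigma(X))$. If $\sigma(X)>0$, there is some for $s=\sigma(X)$.
\item The conjecture holds for $\bou_1^{\otimes u}$ if and only if $u\le10$.
\item The least $j$ for which it fails on the $n$-line is $30,12,10,8,10$ for $n=1,2,3,4,5$, and $\max(n,11)$ for $n\ge6$.
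\end{enumerate}
\end{cor}

In particular, the torsion of positive filtration is finite in each weight, and it is absent from the summands charted in \cite{BOSS} and \cite{BBC}. We do not treat filtration zero, or the fate of the torsion classes in the Adams spectral sequence.

The torsion comes from negative Tate cohomology. The summands of the local decompositions are shifted upward in filtration, and these shifts are unbounded. We realize the decompositions by maps which exist before localization, and these maps carry Tate classes of negative filtration into positive filtration. The main work is to decide which of these classes survive, and to show that there is no other torsion. Both questions are settled by a vanishing theorem (Theorem~\ref{thm:vanish}), which we prove by descent from vector bundles on $\PP^2$.

\subsection*{Organization of the paper}
Section~\ref{sec:loc} sets up the localizations and lists the computations that we quote. In Section~\ref{sec:BG} we construct two decompositions of $X$. Section~\ref{sec:v1} contains a $v_1$-periodic calculation, and Section~\ref{sec:E2} studies the restriction of $X$ to $E(2)$. These are combined in Section~\ref{sec:vanish} to prove the vanishing theorem. Section~\ref{sec:theta} describes the modules $\Theta_u$, and Section~\ref{sec:proofs} proves the results stated above.

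\section{Localizations of the stable category}\label{sec:loc}

We work in the stable category of graded $A(2)_*$-comodules, in which injectives are zero. Its homotopy groups are the Tate groups
$$\pi_{k,s}Z=[\Sigma^{k,s}\FF,Z]=\widehat{\Ext}{}^{s,k+s}_{A(2)_*}(\FF,Z).$$
For a comodule $Z$ and $s>0$, these are the usual Ext groups. We abbreviate $\pi_{*,s}$ to $\pi_s$. The triangulated shift is $Z[1]=\Sigma^{1,-1}Z$, and $DZ$ is the dual of $Z$. For a sub-Hopf algebra $B$, we write $\pi^B_*$ for the same groups over $B$. Tate duality identifies $\pi_{k,s}\FF$ with the dual of $\pi_{-22-k,-1-s}\FF$. It is compatible with products, and exchanges restrictions with transfers.

Let $V=\bou_1$, with basis $a,b,c,d$ in degrees $0,4,6,7$. Let $W=V/a$ and $J=(A(2)\mmod A(1))_*$, so that $\pi_*(J\otimes Z)=\pi^{A(1)}_*Z$. The short exact sequence $V\to J\to\Sigma^{17}DV$ gives a cofiber sequence
\begin{equation}\label{eq:nu}
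\Sigma^{16,1}DV\xrightarrow{\nu}V\to J.
\end{equation}

We quote three computations.

\smallskip
\noindent\textbf{(I)} (\cite{SI}, \cite[Ch.~3]{BR}.) The ring $H=\Ext_{A(2)_*}(\FF,\FF)$ has the following generators, where $w_1=v_1^4$ and $w_2=v_2^8$.
$$\begin{array}{c|ccccccccccccc}
&h_0&h_1&h_2&c_0&\alpha&\beta&d_0&e_0&\gamma&\delta&g&w_1&w_2\\\hline
k&0&1&3&8&12&15&14&17&25&32&20&8&48\\
s&1&1&1&3&3&3&4&4&5&7&4&4&8
\end{array}$$
It is finite over $\FF[h_0,g,w_1,w_2]$. As a module over $R=\FF[g,w_1,w_2]$, it is $F\oplus T$, where $F$ is free and $T$ is a sum of modules $R/(g^i)$. The products $h_2^2$, $h_0\alpha$, and $h_2\beta$ are non-zero, $h_0h_2^2=0$, and $h_0g$ is nilpotent.

\smallskip
\noindent\textbf{(II)} (\cite[Sec.~9]{BBC}, \cite[Sec.~3]{BMQ}.) We have $\pi_*g^{-1}\FF=\FF[h^{\pm},v_1,w_2]$, where $h=h_{2,1}$ has bidegree $(5,1)$. Here $g=h^4$, $\alpha=v_1h^2$, $\beta=h^3$, and $\gamma=h^5$. The modules $\pi_*g^{-1}V$ and $\pi_*g^{-1}V^{\otimes2}$ are cyclic, with annihilators $(v_1)$ and $(v_1^2)$, on generators of bidegrees $(4,0)$ and $(11,0)$.

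\smallskip
\noindent\textbf{(III)} (\cite[Props.~5.1 and 7.3]{BBC} and their proofs.) There is a map $2\Sigma^{16,1}V\to V^{\otimes3}$ which is an equivalence after inverting $g$, and is split injective after inverting $w_2$.

\smallskip
For $x\in H$, let $\Gamma_xZ$ be the fiber of $Z\to x^{-1}Z$, as in \cite{BIK}. Put
$$\Gamma=\Gamma_g\Gamma_{w_2},\qquad\Lambda=w_1^{-1}\Gamma,\qquad\Gamma_0=\Gamma_{w_1}\Gamma,$$
and define $L$ by the first of the cofiber sequences
$$\Gamma Z\to Z\to LZ,\qquad\Gamma_0Z\to\Gamma Z\to\Lambda Z.$$
Each of these functors is given by tensoring with its value on $\FF$. The object $LZ$ is the pullback of $w_2^{-1}Z\to g^{-1}w_2^{-1}Z\leftarrow g^{-1}Z$. We write
$$\partial:\pi_{s-1}LZ\to\pi_s\Gamma Z\to\pi_s\Lambda Z$$
for the composite, and $\Tors$ for the submodule of $w_2$-power torsion.

\begin{lem}\label{lem:supp}\
\begin{enumerate}
\item We have $LJ=0$. If $J\otimes Z=0$, then $\Gamma Z=0$.
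\item The element $h_0$ acts invertibly on $\Gamma_0Z$.
\item A map of finite objects which is an isomorphism on $Q_1$-Margolis homology is a $\Lambda$-equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
The classes $g$ and $w_2$ restrict to zero over $A(1)$, so $LJ=0$. Now let $Z'=\FF/g\otimes\FF/w_2$. By (I), the positive part of $\pi_*(Z'\otimes DZ')$ is finite over $\FF[h_0,w_1]$, so it vanishes where $k-2s$ is large. The comodule $\bar J=J/\FF$ begins in degree $4$. Hence the natural map $\bar J^{\otimes i}[-i]\otimes Z'\to Z'$ lies in a group built from the groups $\pi_{k,i}(Z'\otimes DZ')$ with $k\ge3i$, and it is null for large $i$. Thus $Z'$ lies in the thick tensor ideal generated by $J$. Since $\Gamma\FF$ is built from shifts of $Z'$, this proves (1).

By (1), the other statements may be checked over $A(1)$. There they are standard: $h_0,w_1$ is a system of parameters, and a finite $Q_1$-acyclic module has no $w_1$-periodic Ext.
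\end{proof}

Let $N=E(2)=E[Q_0,Q_1,Q_2]$ and $S=\FF[v_0,v_1,v_2]$. The Ext groups of a comodule $Z$ over $N$ are the homology of $S\otimes Z$ with differential $\sum v_iQ_i$. The classes $w_1,w_2,g$ restrict to $v_1^4,v_2^8,0$. The quotient $\bar A=A(2)\mmod N$ acts on $\pi^N_*Z$, and its action on $S$ is dual to
\begin{equation}\label{eq:coact}
v_1\mapsto1\otimes v_1+\xi_1^2\otimes v_0,\qquad v_2\mapsto1\otimes v_2+\xi_1^4\otimes v_1+\xi_2^2\otimes v_0.
\end{equation}
From now on, a \emph{transfer} means a transfer from $N$. A comodule is \emph{even} if it is concentrated in even degrees, in which case $N$ acts trivially on it.

\section{$\bo$-Brown-Gitler comodules}\label{sec:BG}

In $\tmfu=\FF[\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4,\dots]$, where $\zeta_i$ has weight $2^{i-1}$, put
$$a_m=\zeta_m^8,\quad b_m=\zeta_{m+1}^4,\quad c_m=\zeta_{m+2}^2,\quad d_m=\zeta_{m+3}\qquad(m\ge1).$$
The $A(2)_*$-coaction fixes $a_m$ and sends
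\begin{align*}
b_m&\mapsto1\otimes b_m+\zeta_1^4\otimes a_m,\\
c_m&\mapsto1\otimes c_m+\zeta_1^2\otimes b_m+\zeta_2^2\otimes a_m,\\
d_m&\mapsto1\otimes d_m+\zeta_1\otimes c_m+\zeta_2\otimes b_m+\zeta_3\otimes a_m.
\end{align*}
These four elements span a subcomodule $V_m\cong\Sigma^{2^{m+3}-8}V$ of $B_{2^{m-1}}$. The differential on $S\otimes\tmfu$ sends $d_m$ to
$$f_m=v_0c_m+v_1b_m+v_2a_m.$$

Let $M'$ be the subalgebra generated by $V_2,V_3,\dots$. The shift $\zeta_i\mapsto\zeta_{i+1}$ is an isomorphism $\tmfu\cong M'$ of comodule algebras, up to regrading. The algebra $\tmfu$ is free over $M'$, and
$$\bar M:=\tmfu\otimes_{M'}\FF=\FF[a_1]\otimes E[b_1,c_1,d_1].$$
The part $\bar M_i$ of weight $8i$ is $\FF$ for $i=0$, is $V_1$ for $i=1$, and is $\Sigma^{8i}J$ for $i\ge3$. The comodule $\bar M_2=B_2/V_2$ is $\Sigma^{16}J$ with its top class removed.

\begin{lem}\label{lem:y}
There is a class $y_1\in\pi_{32,1}B_2$ whose image in $\bar M_2$ has cofiber $\Sigma^{16}J$. Its restriction to $N$ is $v_1c_2+v_2b_1c_1$.
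\end{lem}

\begin{proof}
The extension $\bar M_2\to\Sigma^{16}J\to\Sigma^{33}\FF$ defines a class in $\pi_{32,1}\bar M_2$. The obstruction to lifting it to $B_2$ lies in $\pi_{7,2}V$. This group is zero by \eqref{eq:nu}, since $\pi^{A(1)}_{7,2}\FF=0$ and $\Sigma^{17}DV$ begins in degree $10$.

The part of $S\otimes B_2$ in bidegree $(32,1)$ is spanned by $v_2b_1c_1$ and $v_1c_2$. The first occurs in $y_1$, because $Q_2$ is non-zero on the top class of $J$. The restriction of $y_1$ is annihilated by $\mathrm{Sq}^2\in\bar A$. Now $\mathrm{Sq}^2(v_2b_1c_1)=v_2a_2$ is not a boundary, as the only boundary in its bidegree is $f_2$. So $v_1c_2$ occurs as well.
\end{proof}

Applying the shift repeatedly gives classes $y_m\in\pi_{2^{m+4},1}B_{2^m}$, which restrict to $v_1c_{m+1}$ over $E[Q_1]$. For an expansion $\epsilon$ of $X$, multiply the maps
$$1:\FF\to\tmfu,\qquad V_m\hookrightarrow\tmfu,\qquad y_m:\Sigma^{2^{m+4},1}\FF\to\tmfu,$$
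according as the digit in the place $2^{m-1}$ is $0$, $1$, or $2$. Doing this in each tensor factor gives a map
$$P_\epsilon:=\Sigma^{16j-8u(\epsilon),\,r(\epsilon)}V^{\otimes u(\epsilon)}\to X.$$
Let $P_0$ be the sum of the $P_\epsilon$ with $u(\epsilon)=0$, and $P_1$ the sum of the others. The object $P_0$ is a single shift of $\FF$ if all the $j_i$ are even, and is zero otherwise.

The next result realizes the $v_2$-local and $g$-local splittings of $\bou_j$ in \cite{BBC} by one map. Its proof uses the filtration behind the exact sequences of \cite[Sec.~7]{BHHM}.

\begin{prop}\label{prop:L}
The map $P_0\oplus P_1\to X$ is an $L$-equivalence.
\end{prop}

\begin{proof}
Filter $\tmfu$ by the ideals generated by the elements of $M'$ of weight at least $w$. This filtration is finite in each weight, and its associated graded comodule is $\bar M\otimes M'$. The multiplication map
$$(\FF\oplus V_1\oplus\Sigma^{32,1}\FF)\otimes M'\to\tmfu$$
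is filtered. On associated graded objects, it is the tensor product of $M'$ with $\FF\oplus V_1\oplus\Sigma^{32,1}\FF\to\bar M$. The cofiber of the latter is a sum of suspensions of $J$, so multiplication is an $L$-equivalence. Iterate using $M'\cong\tmfu$, and take tensor products.
\end{proof}

\begin{prop}\label{prop:Lambda}
The map $P_0\to X$ extends to a $\Lambda$-equivalence $P_0\oplus P'\to X$, where $P'$ is a finite sum of objects $\Sigma^{8i,l}V^{\otimes u}$ with $u\ge1$.
\end{prop}

\begin{proof}
Since $Q_1d_m=b_m$, the $Q_1$-homology of $\tmfu$ is $\FF[a_1]\otimes E[c_1,c_2,\dots]$. That of $V_1$ has basis $a_1,c_1$. By Lemma~\ref{lem:y}, multiplication
$$\Big(\FF\oplus\bigoplus_{i\ge0}a_1^iV_1\Big)\otimes\bigotimes_{m\ge1}(\FF\oplus\FF y_m)\to\tmfu$$
is therefore an isomorphism on $Q_1$-homology. Apply Lemma~\ref{lem:supp}(3) in each weight, and take tensor products.
\end{proof}

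\section{$v_1$-periodic computations}\label{sec:v1}

Let $\theta:\FF\to DW[1]$ classify the extension $DW\to DV\to\FF$. For any $Z$ it induces a map
$$\theta:\pi_{k,s}\Lambda Z\to\pi_{k-1,s+1}\Lambda(DW\otimes Z),$$
whose kernel is the image of $\pi_{k,s}\Lambda(DV\otimes Z)$. \emph{This kernel contains all transfers.} Indeed, the cycle $a^*+(v_2/v_1)b^*$ lifts $1$ to $v_1^{-1}S\otimes DV$, so $\theta$ vanishes over $N$ once $w_1$ is inverted.

The $Q_1$-homology of $W$ is one-dimensional, so evaluation $DW\otimes W\to\FF$ is a $\Lambda$-equivalence. It identifies $\theta\otimes W[-1]$ with the map $W[-1]\to\FF$ whose cofiber is $V$. Hence
\begin{equation}\label{eq:selfdual}
\Lambda V\simeq\Lambda(DV\otimes W).
\end{equation}

Over $A(1)$ we have $V=\FF\oplus W$, and $V\to J$ is split injective. There is also a short exact sequence $W\to\Sigma^4(A(1)\mmod A(0))_*\to\Sigma^9\FF$ with $Q_1$-acyclic middle term, so that $w_1^{-1}W\simeq\Sigma^{8,1}w_1^{-1}\FF$ over $A(1)$.

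Call $Z$ \emph{tame} if, over $A(1)$, the object $w_1^{-1}Z$ is a sum of objects $\Sigma^{4i,l}w_1^{-1}\FF$. Tensor products of tame objects are tame. The objects $V$, $W$, and $DW$ are tame, and so is $X$ by Proposition~\ref{prop:Lambda}. Recall that $w_1^{-1}\pi^{A(1)}_*\FF$ lies in stems $0,1,2,4$ mod $8$, and is generated over $\FF[h_1]$ by the stems divisible by $4$.

\begin{prop}\label{prop:KO}\
\begin{enumerate}
\item If $w_1^{-1}\pi^{A(1)}_*Z$ vanishes in all stems congruent to $k+1$ mod $8$, then $\pi_{k,*}\Lambda(DV\otimes Z)=0$.
\item If $Z$ is tame, then $\pi_*\Lambda(DV\otimes Z)$ is generated over $\FF[h_1]$ by the stems $3$ mod $4$, and is annihilated by $h_2$ and by $\theta$.
\end{enumerate}
In particular, $\theta$ annihilates $\pi_*\Lambda V^{\otimes u}$ for $u\ge1$.
\end{prop}

\begin{proof}
Put $Z_i=\Sigma^{-16i,-i}W^{\otimes i}\otimes Z$ and $Y_i=\Lambda(DV\otimes Z_i)$. By \eqref{eq:nu} and \eqref{eq:selfdual}, there are cofiber sequences
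$$Y_i\xrightarrow{\nu}Y_{i+1}\to\Sigma^{-16,-1}w_1^{-1}(J\otimes Z_i).$$
The homotopy of the last term is $w_1^{-1}\pi_*^{A(1)}Z$, with the stem shifted by a multiple of $8$. The map $\nu$ is null over $A(1)$, so the colimit of the $Y_i$ is zero by Lemma~\ref{lem:supp}(1). Thus every class is killed by an iterate of $\nu$. Under the hypothesis of (1), $\nu$ is injective in stem $k$, which proves (1).

Let $Z$ be tame. Then $\nu$ is surjective in stems $3$ mod $4$, and its kernel is generated over $\FF[h_1]$ by classes in those stems. Suppose that $\nu x$ is an $\FF[h_1]$-linear combination of classes in stems $3$ mod $4$. Lifting these classes along $\nu$ shows that $x$ is such a combination too. The statement about generators now follows by induction on the number of iterates of $\nu$ needed to kill $x$.

The maps $h_2$ and $\theta$ send these generators to stems $2$ mod $4$, where their targets vanish by (1). The last assertion follows from \eqref{eq:selfdual}.
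\end{proof}

\section{Restriction to $E(2)$}\label{sec:E2}

Following \cite{Cul}, we grade $\tmfu$ by \emph{length}, the number of exterior generators $d_m$ in a monomial over
$$M^{\mathrm{ev}}=\FF[a_1,b_1,c_1,c_2,\dots].$$
The $Q_i$ lower length by one. The comodules $X$, $V$, $W$ and their duals inherit this grading, and we give even comodules length zero. In all of these, length and degree have the same parity.

To a finite $N$-module $Z=\bigoplus Z_{(i)}$ graded in this way, the Bernstein--Gelfand--Gelfand correspondence \cite{BGG} assigns a complex $\mc Z$ on $\PP^2=\operatorname{Proj}S$. It has $Z_{(i)}\otimes\mc O(-i)$ in homological degree $i$, and differential $\sum v_iQ_i$. It satisfies
$$\pi^N_sZ=\bigoplus_i\mathbb H^i(\mc Z(s-i)).$$
Let $\ell$ be the line $v_2=0$, and let $o=[1:0:0]$. The same formula computes $\pi_s^N$ of $w_2^{-1}Z$, of $\Gamma Z$, and of $\Gamma_0Z$, if we take cohomology on $\PP^2\setminus\ell$, with supports in $\ell$, and with supports in $o$, respectively.

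\begin{lem}\label{lem:bundle}
The complex associated to $X$ is a resolution of a vector bundle $\mc F$. This bundle is globally generated, and $H^1(\mc F(q))=0$ for $q\ge-1$.
\end{lem}

\begin{proof}
For $\tmfu$, the fiber of the complex at a geometric point of $\PP^2$ is the Koszul complex of the elements $f_m$ of $M^{\mathrm{ev}}$, with scalars extended. Up to a scalar, each $f_m$ is monic in a polynomial generator that does not occur in the earlier ones, so this sequence is regular. By the K\"unneth theorem, every fiber of the complex of $X$ has homology only in length zero. This gives the first claim. The others follow from the resolution of $\mc F$ by the bundles $X_{(i)}\otimes\mc O(-i)$.
\end{proof}

Since $X_{(0)}$ is an even subcomodule of $X$, the action of $\bar A$ on sections of $\mc F$ is induced by its diagonal action on $S\otimes X_{(0)}$.

The bundle $\mc V$ associated to $V$ has rank $2$ and determinant $\mc O(1)$. So $DV$ corresponds to $\mc V^\vee\cong\mc V(-1)$. Away from the point $[0:0:1]$, and in particular near $\ell$, the complex of $DW$ is quasi-isomorphic to $\mc O(-1)$.

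\begin{lem}\label{lem:inj}
Let $Z=Z'\otimes Z''\otimes X$, where $Z'$ is $\FF$, $DV$, or $DW$, and $Z''$ is finite and even. Let $\mc G$ be the associated bundle near $\ell$. For $s\ge1$:
\begin{enumerate}
\item $\pi^N_s\Gamma Z=H^1_\ell(\mc G(s-1))$;
\item $\pi_s\Gamma Z\to\pi_s\Lambda Z$ is injective;
\item $\pi_s\Lambda Z$ is spanned by the image of $\pi_s\Gamma Z$ and the transfers.
\end{enumerate}
\end{lem}

\begin{proof}
The bundle $\mc G(1)|_\ell$ is globally generated. The group $H^2_\ell(\mc G(q))$ is filtered by pole order, and its layers are quotients of the groups $H^1(\ell,\mc G(q+i))$ with $i\ge1$. Hence
\begin{equation}\label{eq:H2}
H^2_\ell(\mc G(q))=0\qquad(q\ge-1).
\end{equation}
This proves (1). It also shows that $\pi_s^N\Gamma_0Z=H^2_o(\mc G(s-2))$ maps to zero in $\pi^N_s\Gamma Z$ for $s\ge1$.

By \eqref{eq:coact}, the top class of $\bar A$ sends $v_1^3v_2$ to $v_0^4$, so $h_0^4=\tr(v_1^3v_2)$. By Lemma~\ref{lem:supp}(2) and Frobenius reciprocity, every class in the homotopy of $\Gamma_0Z$ is a transfer. Thus $\pi_s\Gamma_0Z\to\pi_s\Gamma Z$ is zero, which is (2). Moreover, every class in $\pi_{s+1}\Gamma_0Z$ is the boundary of a transfer in $\pi_s\Lambda Z$, which gives (3).
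\end{proof}

Let $K\subset\bar A$ be the exterior Hopf algebra on the primitives $\rho_1,\rho_2$ dual to $\zeta_1^2,\zeta_2^2$. They act as derivations, with
$$\rho_1c_m=b_m,\qquad\rho_2c_m=a_m,\qquad\rho_1v_1=\rho_2v_2=v_0.$$
They vanish on $a_m$, $b_m$, and $v_0$, and $\rho_1v_2=\rho_2v_1=0$. Now take $\mc G=\mc V^\vee\otimes\mc F$, and put
$$\mc L_q=H^0(\PP^2\setminus\ell,\mc G(q)),\qquad\mc H_q=H^1_\ell(\mc G(q)).$$

\begin{lem}\label{lem:lift}
For $q\ge p\ge0$, the maps $\mc L_q\to\mc H_q$ and $H_p(K;\mc L_q)\to H_p(K;\mc H_q)$ are surjective.
\end{lem}

\begin{proof}
The cokernel of the first map is $H^1(\mc G(q))=H^1(\mc V\otimes\mc F(q-1))$. This vanishes by Lemma~\ref{lem:bundle}, applied to $B_1\otimes X$. The case $p=0$ follows, so let $p\ge1$.

We use the fact that a \emph{norm}, meaning a map of $K$-modules of the form $[\rho_1,[\rho_2,\psi]]$, factors through a free module. Let $\mc H'=v_1^{-1}\mc H$. By \eqref{eq:H2} there is an exact sequence
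$$0\to\mc H_q\to\mc H'_q\to H^2_o(\mc G(q))\to0.$$
The identity of the last term is the norm of $v_1v_2/v_0^2$, so that term is free. We may therefore replace $\mc H$ by $\mc H'$.

Where $v_1\ne0$, the bundle $\mc V$ has basis $a,c$. The endomorphism sending $a$ to $c$ and $c$ to $0$ induces an $S$-linear endomorphism $\phi$ of $\mc H'$ with $[\rho_2,\phi]=1$. Hence $v_0$ is the norm of $v_1\phi$. Put $\bar{\mc H}=\mc H'/v_0$ and $\bar{\mc L}=\mc L/v_0$. It follows that the Bockstein
$$H_{p+1}(K;\bar{\mc H}_{q+1})\to H_p(K;\mc H'_q)$$
is surjective. By naturality, it suffices to lift every class of its source to $\bar{\mc L}_{q+1}$.

On the line $\ell_0=\{v_0=0\}$, the $\rho_i$ are linear over $\FF[v_1,v_2]$. The derivation $v_1\rho_1+v_2\rho_2$ sends $c_m$ to $f_m$ and kills $a_1$ and $b_1$. So it vanishes on $\mc F|_{\ell_0}$, likewise on $\mc V|_{\ell_0}$, and hence on $\mc G|_{\ell_0}$.

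Compute $K$-homology with the standard complex, which has differential
$$x\,e_{i,l}\mapsto\rho_1x\,e_{i-1,l}+\rho_2x\,e_{i,l-1}\qquad(i,l\ge0),$$
where terms with a negative index are zero. Put $z=\sum_{i+l=p+1}v_1^iv_2^le_{i,l}$. By the previous paragraph, $xz$ is a cycle for every $x$ in $\bar{\mc H}$ or $\bar{\mc L}$.

Every cycle $\sum x_{i,l}e_{i,l}$ of degree $p+1$ over $\bar{\mc H}_{q+1}$ is homologous to some $xz$ with $x\in\bar{\mc H}_{q-p}$. To see this, subtract $v_1^{-p-1}x_{p+1,0}z$ to remove the term with $l=0$. If $x_{i,l}$ is then the non-zero coefficient with least $l$, the cycle condition gives $\rho_2x_{i,l}=0$. Subtracting the boundary of $\phi(x_{i,l})e_{i,l+1}$ removes this term, and we continue in the same way.

Finally, the cokernel of $\bar{\mc L}_{q-p}\to\bar{\mc H}_{q-p}$ is $H^1(\ell_0,\mc G(q-p))$. This is zero, because $\mc G(1)$ is globally generated and $q\ge p$. So $x$ lifts, and hence so does the cycle $xz$.
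\end{proof}

\section{The vanishing theorem}\label{sec:vanish}

Let $\cdots\to I_1\to I_0\to\FF$ be a minimal free resolution over $\bar A$, regarded as a complex of even comodules. The map $I_0\to\FF$ induces the transfer. Let $G_p$ be the object represented by $I_p\to\cdots\to I_0$, and let $\Omega_p$ be the kernel of the map out of $I_p$. There are cofiber sequences
$$G_{p-1}\to G_p\to I_p[p],\qquad G_p\to\FF\to\Omega_p[p+1].$$
We call the image in $I_p[p]\otimes Z$ of a homotopy class of $G_p\otimes Z$ its \emph{symbol}. Since $g$ restricts to zero over $N$, the functors $\Gamma$ and $\Gamma_{w_2}$ agree on $G_p\otimes Z$.

\begin{thm}\label{thm:vanish}
Let $Y=DV\otimes X$. For $s\ge1$, the map $\pi_s\Gamma Y\to\pi_sY$ is zero.
\end{thm}

\begin{proof}
Let $C=\Sigma^{-4}\FF\{1,\zeta_1^4\}$, a tame even comodule. We first show that every $\xi\in\pi_s\Gamma Y$ lifts to $\pi_s\Gamma(G_2\otimes C\otimes Y)$.

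The obstruction to lifting along $C\to\FF$ is $h_2\xi$. It vanishes by Lemma~\ref{lem:inj}(2) and Proposition~\ref{prop:KO}(2). The obstruction to lifting further along $G_2\to\FF$ is given by the map
$$\pi_{k,s}\Gamma(C\otimes Y)\to\pi_{k-3,s+3}\Gamma(\Omega_2\otimes C\otimes Y).$$
By Lemma~\ref{lem:inj}(2), it suffices to show that the corresponding map for $\Lambda$ is zero. By Proposition~\ref{prop:KO}(2), we may take $k\equiv3$ mod $4$.

The $\mathrm{Sq}^2$-homology of $\Omega_2$ is one-dimensional, in degree $-6$. So over $A(1)$, the comodule $\Omega_2$ is the sum of $\Sigma^{-6}\FF$ and even suspensions of $(A(1)\mmod E(1))_*$. Since $C\otimes X$ is tame, $w_1^{-1}\pi_*^{A(1)}(\Omega_2\otimes C\otimes X)$ vanishes in stems $1$ mod $4$. By Proposition~\ref{prop:KO}(1), the target vanishes in stem $k-3$. Thus the lift exists.

It remains to prove, by induction on $p\le2$, that the connecting map
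\begin{equation}\label{eq:conn}
\pi_{s-1}w_2^{-1}(G_p\otimes C\otimes Y)\to\pi_s\Gamma(G_p\otimes C\otimes Y)
\end{equation}
is surjective. For then the lift of $\xi$ maps to zero in $\pi_s(G_2\otimes C\otimes Y)$.

Up to suspension, $\pi_*(C\otimes-)$ is Tate cohomology over the sub-Hopf algebra dual to $A(2)_*/(\zeta_1^4)$, which is an extension of $K$ by $N$. Hence, again up to suspension,
$$\pi_*(I_p\otimes C\otimes Z)\cong(I_p\otimes\pi_*^NZ)^K.$$
As $p$ varies, these groups form a complex computing $H_*(K;\pi^N_*Z)$.

By Lemma~\ref{lem:inj}(1), the symbol of a class $x$ in the target of \eqref{eq:conn} is a cycle with coefficients in $\mc H_q$, where $q=s+p-1\ge p$. By Lemma~\ref{lem:lift}, both homology classes and boundaries lift to $\mc L_q$. So the symbol is the image of a cycle $z$ with coefficients in $\mc L_q$.

This cycle is the symbol of a class in the source of \eqref{eq:conn}. For $p\le1$ this is immediate. For $p=2$, the only remaining obstruction is represented in an odd stem of $\pi_*w_2^{-1}(I_0\otimes C\otimes Y)$, and is zero because $\mc L$ lies in even stems. After subtracting the image of this class, $x$ comes from $G_{p-1}$, or is zero if $p=0$. This completes the induction.
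\end{proof}

For any object $Z$, define
$$\Xi(Z)=\pi_*\Lambda Z\,\big/\,(\ker\theta+\partial\pi_*LZ).$$

\begin{cor}\label{cor:Xi}
Let $s\ge1$. A class in $\pi_s\Gamma X$ whose image in $\pi_s\Lambda X$ lies in $\ker\theta$ maps to zero in $\pi_sX$. The image of $\pi_s\Gamma X\to\pi_sX$ is isomorphic to the part of $\Xi(X)$ in filtration $s$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:inj}(2) for $DW\otimes X$, such a class is already killed by $\theta$ before inverting $w_1$. It therefore lifts to $\pi_s\Gamma(DV\otimes X)$, and Theorem~\ref{thm:vanish} applies.

Since transfers lie in $\ker\theta$, Lemma~\ref{lem:inj}(3) shows that $\pi_s\Gamma X\to\pi_s\Lambda X/\ker\theta$ is surjective. We have just seen that its kernel lies in the image of $\pi_{s-1}LX$. Dividing both sides by the image of $\pi_{s-1}LX$ gives the isomorphism.
\end{proof}

\section{The modules $\Theta_u$}\label{sec:theta}

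For any $Z$, put
$$\Theta(Z)=\Sigma^{-1,1}\coker\big(\pi_*w_2^{-1}Z\oplus\pi_*g^{-1}Z\to\pi_*g^{-1}w_2^{-1}Z\big).$$
The Mayer--Vietoris sequence shows that $\Theta(Z)=\Tors\pi_*LZ$ whenever $\pi_*g^{-1}Z$ is $w_2$-torsion free. By (II) and (III), this holds for all $V^{\otimes u}$. We define
$$\Theta_0=\Xi(\FF),\qquad\Theta_u=\Theta(V^{\otimes u})\quad(u\ge1).$$
A map which is a $g$-local equivalence and is $w_2$-locally split injective induces an isomorphism on $\Theta$. So (III) gives $\Theta_{u+2}\cong2\Sigma^{16,1}\Theta_u$ for $u\ge1$.

\begin{lem}\label{lem:unit}
The map $\partial:\Tors\pi_*L\FF\to\pi_*\Lambda\FF$ is injective. The module $\mc Q=\pi_*\Lambda\FF/\partial\pi_*L\FF$ is an extension
$$0\to\Sigma^{-2,2}F/(g^\infty,w_1^\infty,w_2^\infty)\to\mc Q\to\Sigma^{-1,1}T/(w_1^\infty,w_2^\infty)\to0.$$
The surjection $\mc Q\to\Theta_0$ has kernel the image of $\pi_*\Lambda DV$, and is an isomorphism in stems $2,4,5,6$ mod $8$.
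\end{lem}

\begin{proof}
By (I) and Mayer--Vietoris, $H$ injects into $\pi_*L\FF$, and there is an exact sequence
$$0\to\Sigma^{-1,1}F/(g^\infty,w_2^\infty)\to\pi_*L\FF/H\to T/w_2^\infty\to0.$$
The left term is the isomorphic image of $\Tors\pi_*L\FF$. Both ends are $w_1$-torsion free, and $\pi_*\Lambda\FF=\Sigma^{-1,1}w_1^{-1}(\pi_*L\FF/H)$. This proves the first two claims. The last follows from Proposition~\ref{prop:KO}(1).
\end{proof}

\begin{prop}\label{prop:theta0}
The module $\Theta_0$ vanishes in filtrations $s\ge-2$. The class $\tau\in\pi_{-28,-3}\FF$ dual to $h_2^2$ lifts to $\pi_*\Gamma\FF$, and its lift has non-zero image in $\Theta_0$.
\end{prop}

\begin{proof}
We begin with $\tau$, using an argument familiar from \cite{BC}. Choose $i$ so that $w_1^i\tau$ and $w_2^i\tau$ lie in $H$. Since $H$ is free over $\FF[w_1,w_2]$, the equation $w_1^i(w_2^i\tau)=w_2^i(w_1^i\tau)$ shows that $w_2^i\tau\in w_2^iH$. As $H$ has no negative part, $w_2^i\tau=0$. The image of $\tau$ in $\pi_*L\FF$ is thus a torsion class killed by $\partial$. It vanishes by Lemma~\ref{lem:unit}, so $\tau$ lifts.

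If the lift were zero in $\mc Q$, then $\tau$ would come from $\pi_*\Gamma_0\FF$, and so be divisible by $h_0$. This is impossible, since $h_0h_2^2=0$. As $-28\equiv4$ mod $8$, the lift is non-zero in $\Theta_0$.

Now let $s\ge-2$ and $\lambda\in\pi_s\Lambda\FF$. As in the proof of Lemma~\ref{lem:inj}, the boundary of $\lambda$ in $\pi_{s+1}\Gamma_0\FF$ is $\tr(x)$ for some $x\in H^2_o(\mc O(s-1))$. The image of $x$ in
$$H^2_\ell(\mc O(s-1))=H^2(\mc O(s-1))$$
is zero. For $s\ge-1$ this group vanishes. For $s=-2$ it is $\pi^N_{-1}\FF$, on which the transfer is injective, and $\tr(x)$ maps to zero in $\pi_{-1}\FF$. So after changing $\lambda$ by a transfer, we may assume that it comes from $\pi_s\Gamma\FF$.

Let $\tau'$ be the resulting torsion class in $\pi_s\FF$. It suffices to find some lift of $\tau'$ to $\pi_s\Gamma\FF$ which becomes a transfer in $\pi_s\Lambda\FF$. If $s\ge0$, then $\tau'=0$. The classes dual to $1$ and $h_0$ are transfers of torsion classes, because $1$ and $h_0$ restrict non-trivially to $N$.

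The remaining classes are dual to $h_1$ and $h_2$, and lie in $\pi_{k,-2}\FF$ with $k$ odd. Such a class lifts to $G_1$, since $\Omega_1$ is even and so $\pi_{k-2,0}\Omega_1=0$. The symbol of the lift lies in $\pi_{-1}I_1$, which is killed by $w_2$, and $\pi_{k+48,6}I_0=0$ by parity. So the lift is killed by $w_2$, and it comes from $\pi_{k,-2}\Gamma G_1$. Finally, $\pi_*\Lambda I_1$ lies in odd stems. Hence every class in an odd stem of $\pi_*\Lambda G_1$ has zero symbol, and comes from $I_0$ as required.
\end{proof}

Let $x_9\in\pi_{9,1}V$ be the restriction of $\nu$ to the bottom cell, and let $x_{16}\in\pi_{16,1}V^{\otimes2}$ be the adjoint of $\nu$.

\begin{prop}\label{prop:theta12}
The module $\Theta_1$ has a basis given by the classes of
$$h^iw_2^{-l}x_9\qquad(l\ge1,\ i\le2,\ i\ne0),$$
which have bidegree $(8+5i-48l,\,2+i-8l)$. The module $\Theta_2$ surjects onto $\Sigma^7\Theta_1$, and vanishes in filtrations $s\ge-3$.
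\end{prop}

\begin{proof}
The bottom class of $DV$ is non-zero in $P_2^1$-Margolis homology, so it is $g$-periodic. Since $\nu$ is a $g$-local equivalence, (II) shows that $x_9$ generates $\pi_*g^{-1}V$. Multiplying by $\beta$, $g$, and $\gamma$, we see that $h^ix_9$ comes from $\pi_*V$ for $i=0$ and for all $i\ge3$.

For the other values of $i$, we claim that $\pi_{9+5i,1+i}w_2^{-1}V=0$. The function $6s-k$ is zero on $w_2$ and positive on the other generators of $H$. Up to powers of $w_2$, the monomials on which it is at most $6$ are
$$1,\ h_2,\ \beta,\ g,\ h_1,\ \gamma,\ h_0,\ h_2^2,\ \alpha,\ h_2\beta,\ \beta^2.$$
Filter $V$ by its cells. In bidegree $(9+5i,1+i)$, a coefficient on the cell of degree $e$ has $s=i+1$ and $6s-k=i-3+e$. For $i\le2$ and $i\ne0$, the list leaves only $1[b]$, $\beta[b]$, and $\alpha[d]$. These support differentials to $h_2[a]$, $h_2\beta[a]$, and $h_0\alpha[c]$, which are non-zero by (I). This proves the claim, and gives the basis.

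Projection to a top cell, $V^{\otimes2}\to\Sigma^7V$, sends $x_{16}$ to $x_9$. So it is surjective on $g$-local homotopy, and hence on $\Theta$. By (II), it also follows that $x_{16}$ generates $\pi_*g^{-1}V^{\otimes2}$.

The class $x_9$ identifies $g^{-1}V$ with a shift of $g^{-1}\FF/v_1$, and $v_1$ acts as zero on $\pi_*g^{-1}V$. Hence $x_9\otimes x_9$ is non-zero $g$-locally, and for degree reasons it equals $v_1x_{16}$. Multiplying $x_{16}$ and $x_9\otimes x_9$ by $\beta$, $g$, and $\gamma$, and using $\alpha x_{16}$, we find that the image of $\pi_*V^{\otimes2}$ contains $h^ix_{16}$ for $i\ge3$ and $v_1h^ix_{16}$ for $i\ge2$. The remaining generators, divided by a positive power of $w_2$, contribute to $\Theta_2$ only in filtrations at most $-4$.
\end{proof}

\section{The $v_2$-torsion}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions about the $\Theta_u$ were proved in Section~\ref{sec:theta}. It remains to show that in positive filtration
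$$\Tors\pi_*X\cong\Xi(P_0)\oplus\Theta(P_1).$$
By Proposition~\ref{prop:L}, there is an exact sequence
$$\pi_*\Gamma X\to\Tors\pi_*X\to\Tors\pi_*LP_0\oplus\Tors\pi_*LP_1.$$

First we identify the image of the left map. By Propositions~\ref{prop:Lambda} and \ref{prop:KO}, the map $P_0\to X$ induces an isomorphism
$$\pi_*\Lambda P_0/\ker\theta\cong\pi_*\Lambda X/\ker\theta.$$
By Proposition~\ref{prop:KO}, $\theta$ also annihilates $\partial\pi_*LP_1$. Hence $\Xi(X)\cong\Xi(P_0)$. By Corollary~\ref{cor:Xi}, this is the image of $\pi_*\Gamma X$ in positive filtration.

Next we lift the summand $\Tors\pi_*LP_1=\Theta(P_1)$. Consider the cofiber sequence
$$\Gamma P_1\to\Gamma_{w_2}P_1\to g^{-1}\Gamma_{w_2}P_1.$$
By (I) and (II), its last term is both $h_0$-torsion and $w_1$-torsion. The connecting map therefore factors through $\Gamma_{h_0}\Gamma_0P_1[1]$, which is zero by Lemma~\ref{lem:supp}(2). Choose a splitting. Since $g^{-1}\Gamma_{w_2}=\Gamma_{w_2}L$, we obtain a lift of the surjection
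$$\pi_*g^{-1}\Gamma_{w_2}P_1\to\Tors\pi_*LP_1$$
to $\Tors\pi_*P_1$, and hence to $\Tors\pi_*X$.

The kernel of this surjection maps into the image of $\pi_*\Gamma P_1$. Since $\theta$ annihilates $\pi_*\Lambda P_1$, Corollary~\ref{cor:Xi} shows that this image dies in $\pi_sX$ for $s\ge1$. So in positive filtration, the lift descends to a module map $\Theta(P_1)\to\Tors\pi_*X$ which is a section over $\Tors\pi_*LP_1$.

Finally, suppose that $(z_0,z_1)$ is the image of a class in $\Tors\pi_*X$. Since $z_1$ lifts to $X$, so does $z_0$. Thus $\partial z_0$ vanishes in $\pi_*\Lambda X$. By Proposition~\ref{prop:Lambda}, it vanishes in $\pi_*\Lambda P_0$, and then $z_0=0$ by Lemma~\ref{lem:unit}. This gives the required direct sum decomposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
By Proposition~\ref{prop:theta12}, $\Theta_1$ is non-zero in every filtration at most $-7$. Given $n$ and $s$, choose an $X$ with $n$ factors which has an expansion with $u=1$ and $r\ge s+7$. Theorem~\ref{thm:main} then gives torsion in filtration $s$.

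By Proposition~\ref{prop:theta0}, and the identification of $\Xi(P_0)$ just given, the products
$$y_1y_2y_3y_4\,\tau\in\pi_{452,1}B_{30},\qquad y_1^{\otimes4}\,\tau\in\pi_{100,1}B_2^{\otimes4}$$
are non-zero torsion classes. These are the stated examples.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
The highest filtration of the summand indexed by $\epsilon$ is $\sigma(\epsilon)$. This gives (1) and (2).

For (3), an expansion with $u=0$ contributes exactly when $r\ge4$. The least $j$ admitting one is $30$, $12$, and $10$ for $n=1,2,3$, and is $2n$ for $n\ge4$.

An expansion with $u\ge1$ contributes exactly when $2r+u\ge11$. This forces $j\ge11$. It also requires at least six non-zero digits, so that $j\ge63$ if $n=1$, and $j\ge14$ if $n=2$. This settles $n\le5$. For $6\le n\le11$, the value $j=11$ is attained by $B_2^{\otimes(11-n)}\otimes B_1^{\otimes(2n-11)}$. For $n\ge11$, the value $j=n$ is attained by $B_1^{\otimes n}$.
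\end{proof}

\end{document}
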